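# A short proof of the concentration theorem for the median of subset posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker, Srivastava, Lin and Dunson proved that the geometric median of subset posteriors concentrates around the true parameter with exponentially high probability, even in the presence of outliers. We give a short, self-contained proof. The hard step is to control the likelihood over a Hellinger ball. Earlier proofs use the Le Cam–Birgé testing theorem or a supermartingale built from predictive densities. We use a polynomial identity in two real variables.

## 1. Background and contribution

The main result of [1] is its Theorem 3.8. Combined with the median inequality of its Theorem 2.1, it gives concentration of the median posterior, or *M-posterior* (Corollary 3.9, with outliers as in Remark 3.3). We prove this whole chain, including Theorem 3.1 and the general median inequality, Theorem A.1. We do not treat Section 3.3 of [1], which concerns a different construction with powered likelihoods.

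**Known proofs.** The median inequality is due to Minsker [3]. Its metric version goes back to Nemirovski and Yudin [12]. The deeper ingredient is the contraction of a single posterior, due to Ghosal, Ghosh and van der Vaart [2]. The difficulty is that densities that are close in Hellinger distance need not have comparable likelihoods. Three ways to overcome it are known.

1. **Minimax tests.** The proofs in [1, 2] invoke the Le Cam–Birgé theorem on tests against Hellinger balls [4]. That theorem rests on a minimax theorem and on tensorization of affinities between convex hulls.
2. **Explicit tests.** Birgé [5], Baraud [6] and Suresh [7] construct robust tests directly; see also [8]. These require a separate analysis of the statistic under every law in the ball, through the geometry of the Hellinger sphere or through mean, variance and Bernstein estimates.
3. **The square-root supermartingale.** This method of Walker [9] was developed for rates in [10, 11] and is the simplest route I know. One partitions the model and writes the integrated likelihood of each cell as a product of data-dependent predictive densities. Convexity keeps these densities in a Hellinger ball. One then conditions on the observations one at a time and recombines the cells by subadditivity of the square root.

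**What is new.** We replace this step by the identity

$$
\frac{1+v}{2}\cdot\frac{(2u-v)^2+v}{2}\;=\;u^2+\frac v4\,(2u-v-1)^2. \tag{1}
$$

Take $u^2$ to be the likelihood ratio of a parameter and $v^2$ that of the centre of its ball. Then (1) bounds $u^2$ by a product of two factors. The first depends only on the centre, so a union bound controls it. The second is integrated against the prior. Both have mean less than 1, as one sees by expanding a square.

The argument uses no minimax theorem, convex hulls, predictive densities, conditioning or Bernstein inequality. I have not found this factorization in the literature. It is related to Birgé's use of densities intermediate between two hypotheses, and to the completion of squares in [5, 6].

The other changes are smaller. We keep the loss function inside the numerator of Bayes' formula. One argument then gives both Theorems 3.1 and 3.8 of [1], without the high posterior moment estimated there. We also shorten Minsker's argument by removing its angle estimate and its binomial coupling lemma. The sieve decomposition and the denominator bound are those of [2], and are proved below.

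## 2. Statements

Let $(p_\theta)_{\theta\in\Theta}$ be jointly measurable probability densities, and let $\Pi$ be a prior. The observations $X_1,X_2,\dots$ are i.i.d. with density $p_0=p_{\theta_0}$. The symbols $\mathbb P$ and $\mathbb E$ refer to this law. For a sample of size $N$, put

$$
L_\theta=\prod_{i=1}^N\frac{p_\theta}{p_0}(X_i),\qquad Z=\int L_\theta\,d\Pi,\qquad d\Pi_N=\frac{L_\theta}{Z}\,d\Pi .
$$

Note that $\mathbb EL_\theta\le1$. The Hellinger distance is given by $h^2(\theta,\eta)=1-\int\sqrt{p_\theta p_\eta}$.

As in [1], we allow two choices of distance $d$ on $\Theta$.

* **(H)** $d=h$. Nothing more is assumed, and we set $K=3/8$.
* **(T)** $d$ is another metric, for which tests are part of the hypotheses. This is the Euclidean case of [1, Remark 3.5]. Precisely, there is $K>0$ such that for every $N$ and $\eta$, with $\Delta=d(\theta_0,\eta)$, some test $\phi$ satisfies $\mathbb E\phi\le e^{-KN\Delta^2}$ and $\mathbb E_\theta(1-\phi)\le e^{-KN\Delta^2}$ whenever $d(\theta,\eta)<\Delta/2$.

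Fix an integer $l\ge1$ and $\varepsilon>0$, and write $s=l\varepsilon^2$. Throughout, assume that there are $C>0$ and a measurable set $V\subseteq\Theta$ such that:

* **(A1)** $V$ is covered by at most $e^s$ closed $d$-balls of radius $2\varepsilon$;
* **(A2)** $\Pi(V^c)\le e^{-(C+4)s}$;
* **(A3)** $\Pi(A)\ge e^{-Cs}$, where
$$
A=\Big\{\theta:\ -\mathbb E\log\tfrac{p_\theta}{p_0}(X_1)\le\varepsilon^2,\ \ \mathbb E\big(\log\tfrac{p_\theta}{p_0}(X_1)\big)^2\le\varepsilon^2\Big\}.
$$

These are the conditions of [1, Theorem 3.1]. The packing condition there implies (A1), by doubling the radii in a maximal packing. Set

$$
M=10+\sqrt{(C+5)/K},\qquad W=2C+8 .
$$

For a measurable loss $f\ge0$ on $\Theta$, define

$$
\omega=\sup\{f(\theta):d(\theta,\theta_0)\le M\varepsilon\},\qquad D=\Big(\int f^W d\Pi\Big)^{1/W},
$$

and assume $D<\infty$.

**Theorem 1 (one posterior).** For all $N\ge l$ and $t>0$,

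$$
\mathbb P\Big(\int f\,d\Pi_N>\omega+tD\Big)\le\frac1s+e^{-s}+\frac2t\,e^{2N\varepsilon^2-7s/2}.
$$

A *geometric median* of points $Y_1,\dots,Y_m$ in a Hilbert space is a minimizer of $y\mapsto\sum_j\|Y_j-y\|$. A *metric median* of points in a metric space is the centre of a smallest closed ball that is centred at one of the points and contains more than $m/2$ of them. Write

$$
\psi(a,q)=a\log\frac aq+(1-a)\log\frac{1-a}{1-q}.
$$

**Theorem 2 (medians).** Let $0<q<\alpha\le\frac12$ and $0\le\kappa<\frac{\alpha-q}{1-q}$. Let $Y_1,\dots,Y_m$ be random points, $z$ a fixed point and $r\ge0$. Suppose that $J$ is a fixed set of at least $(1-\kappa)m$ indices such that the $Y_j$, $j\in J$, are independent. Suppose also that the probabilities $q_j=\mathbb P(\operatorname{dist}(Y_j,z)>r)$ have average at most $q$ over $J$. Then each of the following holds with probability at least

$$
1-\exp\Big\{-m(1-\kappa)\,\psi\Big(\frac{\alpha-\kappa}{1-\kappa},q\Big)\Big\}.
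$$

* **(a)** In a Hilbert space, with $\alpha<\frac12$: every geometric median is within $\frac{1-\alpha}{\sqrt{1-2\alpha}}\,r$ of $z$.
* **(b)** In a metric space, with $\alpha=\frac12$: every metric median is within $3r$ of $z$.

Now let $k$ be a measurable kernel on $\Theta$ with separable reproducing kernel Hilbert space $\mathbb H$. As in [1], identify a probability measure $P$ with $\int k(\cdot,\theta)\,dP(\theta)\in\mathbb H$, and write $\|\cdot\|_k$ for the resulting norm. Take as the loss

$$
f(\theta)=\|k(\cdot,\theta)-k(\cdot,\theta_0)\|_{\mathbb H}.
$$

The triangle inequality gives

$$
\|\Pi_N-\delta_{\theta_0}\|_k\le\int f\,d\Pi_N. \tag{2}
$$

Split $n$ observations into $m$ groups, each of size at least $l=\lfloor n/m\rfloor\ge2$. Let $0\le\kappa<1/3$. The observations in at most $\kappa m$ fixed positions may be replaced by arbitrary values, subject only to the subset posteriors being defined as elements of $\mathbb H$. The *M-posterior* $\widehat\Pi$ is the geometric median of the $m$ subset posteriors.

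**Theorem 3 (M-posterior).** Suppose that one of the following holds:

* **(i)** $1/s+3e^{-s/4}\le1/7$ and no group has size above $3l/2$, as in any balanced split;
* **(ii)** $\min(s,l)\ge33$.

Then

$$
\mathbb P\Big(\|\widehat\Pi-\delta_{\theta_0}\|_k>1.52\,(\omega+De^{-s/4})\Big)\le\exp\Big\{-m(1-\kappa)\,\psi\Big(\frac{3/7-\kappa}{1-\kappa},\frac17\Big)\Big\}.
$$

For $\kappa=0$, the right side is at most $1.27^{-m}$.

Section 4 translates these theorems into the notation of [1].

## 3. Proofs

### 3.1 Factoring the likelihood

**Lemma 4.** Let $\Delta=d(\theta_0,\eta)>0$. There is an event $\Omega_\eta$ such that $\mathbb P(\Omega_\eta^c)\le2e^{-KN\Delta^2}$ and

$$
\mathbb E[L_\theta 1_{\Omega_\eta}]\le2e^{-KN\Delta^2}\qquad\text{whenever } d(\theta,\eta)\le\Delta/4 .
$$

*Proof.* In case (T), this is the hypothesis together with Markov's inequality, with $\Omega_\eta=\{\phi\le1/2\}$.

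In case (H), put $u=\sqrt{p_\theta/p_0}$ and $v=\sqrt{p_\eta/p_0}$ on $\{p_0>0\}$. Define the nonnegative functions

$$
g=\frac{1+v}2,\qquad w=\frac{(2u-v)^2+v}{2}.
$$

By (1), $u^2\le gw$. Hence

$$
L_\theta\le G_\eta H_\theta,\qquad\text{where } G_\eta=\prod_{i=1}^N g(X_i),\quad H_\theta=\prod_{i=1}^N w(X_i). \tag{3}
$$

For one observation, $\mathbb Ev=1-\Delta^2$ and

$$
\mathbb E(2u-v)^2\le\int(2\sqrt{p_\theta}-\sqrt{p_\eta})^2=1+4h^2(\theta,\eta).
$$

Therefore

$$
\mathbb Eg=1-\tfrac12\Delta^2,\qquad \mathbb Ew\le1-\tfrac12\Delta^2+2h^2(\theta,\eta). \tag{4}
$$

Take $\Omega_\eta=\{G_\eta\le1\}$, which does not depend on $\theta$. By independence, $\mathbb P(\Omega_\eta^c)\le\mathbb EG_\eta\le e^{-N\Delta^2/2}$. If $h(\theta,\eta)\le\Delta/4$, then $\mathbb E[L_\theta1_{\Omega_\eta}]\le\mathbb EH_\theta\le e^{-3N\Delta^2/8}$. ∎

### 3.2 Proof of Theorem 1

We may assume $s\ge1$ and $D>0$, since otherwise the claim is trivial. Let $F=\{\theta:d(\theta,\theta_0)>M\varepsilon\}$.

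*Numerator.* Call a centre $\eta$ of the cover in (A1) *remote* if $\Delta=d(\theta_0,\eta)\ge(M-2)\varepsilon$. For such a centre, the choice of $M$ gives

$$
2\varepsilon\le\Delta/4,\qquad 2e^{-KN\Delta^2}\le2e^{-(C+5)s}\le e^{-(C+4)s}.
$$

Let $\Omega$ be the intersection of the events $\Omega_\eta$ over the remote centres. Then $\mathbb P(\Omega^c)\le e^se^{-(C+4)s}\le e^{-s}$.

Every $\theta\in F\cap V$ is within $2\varepsilon$ of a remote centre, so $\mathbb E[L_\theta1_\Omega]\le e^{-(C+4)s}$. For $\theta\notin V$ we use $\mathbb EL_\theta\le1$. Put $T=1_\Omega\int_F fL_\theta\,d\Pi$. Tonelli's theorem, Hölder's inequality and (A2) give

$$
\mathbb ET\le e^{-(C+4)s}\int f\,d\Pi+\int_{V^c}f\,d\Pi
\le De^{-(C+4)s}+D\,\Pi(V^c)^{1-1/W}
\le2De^{-(C+7/2)s}. \tag{5}
$$

*Denominator.* Let

$$
\xi_i=\frac1{\Pi(A)}\int_A\log\frac{p_\theta}{p_0}(X_i)\,d\Pi(\theta).
$$

These variables are i.i.d., with $\mathbb E\xi_i\ge-\varepsilon^2$. Jensen's inequality gives $\mathbb E\xi_i^2\le\varepsilon^2$ and $Z\ge\Pi(A)\exp\sum_i\xi_i$. By (A3) and Chebyshev's inequality,

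$$
\mathbb P\big(Z<e^{-Cs-2N\varepsilon^2}\big)\le\mathbb P\Big(\sum_i(\xi_i-\mathbb E\xi_i)<-N\varepsilon^2\Big)\le\frac1{N\varepsilon^2}\le\frac1s .
$$

*Conclusion.* Outside an event of probability at most $1/s+e^{-s}$,

$$
\int f\,d\Pi_N\le\omega+e^{Cs+2N\varepsilon^2}\,T .
$$

By (5) and Markov's inequality, the last term exceeds $tD$ with probability at most $(2/t)e^{2N\varepsilon^2-7s/2}$. ∎

### 3.3 Proof of Theorem 2

Call $Y_j$ *good* if it is within $r$ of $z$. Let $B$ be the number of points that are not good. Put

$$
a=\frac{\alpha-\kappa}{1-\kappa}\in(q,1),\qquad \lambda=\frac{a(1-q)}{q(1-a)}>1,\qquad b=1+q(\lambda-1)=\frac{1-q}{1-a}\le\lambda .
$$

By independence and the AM–GM inequality,

$$
\mathbb E\lambda^B\le\lambda^{m-|J|}\prod_{j\in J}\big(1+q_j(\lambda-1)\big)\le\lambda^{m-|J|}b^{|J|}\le\lambda^{\kappa m}b^{(1-\kappa)m}.
$$

Markov's inequality now gives the Chernoff bound

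$$
\mathbb P(B\ge\alpha m)\le(\lambda^{-a}b)^{(1-\kappa)m}=e^{-m(1-\kappa)\psi(a,q)}.
$$

From now on, assume $B<\alpha m$.

**(a)** Translate so that the geometric median is $0$, and put $\beta=\alpha/(1-\alpha)$. We claim that some good point $x$ satisfies $\langle x,z\rangle\le\beta\|x\|\|z\|$.

Otherwise every good point $x$ is nonzero, and $t\mapsto\|x-tz\|$ has derivative $-\langle x,z\rangle/\|x\|<-\beta\|z\|$ at $0$. The distance from $tz$ to any other point increases by at most $t\|z\|$. Since $\beta(1-\alpha)m=\alpha m$, the sum of the distances decreases for small $t>0$. This contradicts minimality.

For the point $x$ given by the claim,

$$
r^2\ge\|x-z\|^2\ge(\|x\|-\beta\|z\|)^2+(1-\beta^2)\|z\|^2\ge\frac{1-2\alpha}{(1-\alpha)^2}\|z\|^2 .
$$

**(b)** Any good point has more than $m/2$ of the points within distance $2r$. Hence so does the metric median. One of those points is good, so the median is within $3r$ of $z$. ∎

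### 3.4 Proof of Theorem 3

Let $J$ index the groups without outliers. Then $|J|\ge(1-\kappa)m>2m/3$, and the posteriors of these groups are independent. Put $r=\omega+De^{-s/4}$.

Apply (2) and Theorem 1 with $t=e^{-s/4}$. If a group in $J$ has size at most $3l/2$, its posterior is farther than $r$ from $\delta_{\theta_0}$ with probability $q_j\le1/s+3e^{-s/4}$. In case (i), every such $q_j$ is at most $1/7$.

In case (ii), fewer than $2m/l$ groups have size above $3l/2$, because $n-ml<m$. The average of the $q_j$ over $J$ is therefore at most $1/s+3e^{-s/4}+3/l<1/7$.

Now apply Theorem 2(a) with $\alpha=3/7$ and $q=1/7$. The constants are $4/\sqrt7<1.52$ and $e^{\psi(3/7,1/7)}>1.27$. ∎

## 4. Recovering the original statements

**Theorems A.1 and 2.1 of [1].** The first is contained in Theorem 2. The second is the case $(\alpha,q)=(3/7,1/7)$ of part (a), together with the case $q=1/4$ of part (b).

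**Theorem 3.1 of [1].** Take $d=h$ and $f=h(\cdot,\theta_0)$. Then $\int f\,d\Pi_l$ is the Wasserstein distance $d_{W_1}(\Pi_l,\delta_{\theta_0})$, and we have $D\le1$ and $\omega\le M\varepsilon$. For any $R>M$, Theorem 1 with $t=e^{-3s/4}$ gives

$$
\mathbb P\big(d_{W_1}(\Pi_l,\delta_{\theta_0})\ge R\varepsilon+e^{-3s/4}\big)\le1/s+3e^{-3s/4}.
$$

**Theorem 3.8 of [1].** For the kernel loss $f$, Assumption 3.4 of [1] states that

$$
d(\theta,\theta_0)\ge\tilde C f(\theta)^\gamma\quad\text{whenever } d(\theta,\theta_0)\le r_0 .
$$

If $M\varepsilon\le r_0$, this gives $\omega\le(M\varepsilon/\tilde C)^{1/\gamma}$. Take any $R>(M/\tilde C)^{1/\gamma}$. Then (2) and Theorem 1, with $N=l$ and $t=e^{-s/2}$, show that for every $0<\tilde K\le1$,

$$
\mathbb P\Big(\|\Pi_l-\delta_{\theta_0}\|_k\ge R\varepsilon^{1/\gamma}+De^{-\tilde Ks/2}\Big)\le\frac1s+4e^{-\tilde Ks}. \tag{6}
$$

This is the inequality of Theorem 3.8, which is stated there for an unspecified absolute constant $\tilde K$ and sufficiently large $W$. The explicit exponent $\frac43+\frac{4+2C}{3\tilde K}$ in its footnote is also admissible when $\tilde K\le1/5$, since it is then at least $2C+8$.

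**Corollary 3.9 of [1].** Take $\tilde K=1/10$, a value that works for all the statements above. The corollary assumes $1/s+4e^{-\tilde Ks}<1/7$, which forces $s>33$. Theorem 3 then applies to every balanced split. When $\varepsilon\le1$, we have $l\ge s$, so it applies to every split. For $\kappa=0$ we obtain

$$
\mathbb P\Big(\|\widehat\Pi-\delta_{\theta_0}\|_k\ge1.52\big(R\varepsilon^{1/\gamma}+De^{-\tilde Ks/2}\big)\Big)\le1.27^{-m}. \tag{7}
$$

With outliers, the right side becomes that of Theorem 3.

**On the smallness of $\varepsilon$.** For a fixed model and prior and a rate $\varepsilon_l\to0$, the condition $\varepsilon_l\le\min(1,r_0/M)$ fails for only finitely many $l$. These can be absorbed into $R$, so that (6) and (7) hold for all $l$.

Indeed, $\int f\,d\Pi_N$ is almost surely finite. For each exceptional $l$, choose $R$ so large that this integral exceeds $R\varepsilon_l^{1/\gamma}/2$ with probability at most $\min(1/s,1/14)$ for all $l\le N\le l+21$. This gives (6). Fewer than $m/21\le|J|/14$ groups have size above $l+21$, so Theorem 2 gives (7).

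The convention that $\varepsilon_l$ is small is implicit in [1], whose proof applies the local Assumption 3.4 at a radius of order $\varepsilon_l$. It cannot simply be dropped, as the following example shows. Take

$$
\Theta=\{0,1,2,\dots\},\qquad \theta_0=0,\qquad k(i,j)=ij+1_{\{i=j\}},
$$

with $P_0=\mathcal N(0,1)$ and, for $j\ge1$, $P_j=\mathcal N(1+1/j,1)$ and $\Pi\{j\}=2^{-j}$.

For $d=h$, conditions (A1)–(A3) hold with $V=\Theta$ and $\varepsilon_l\equiv3$. All prior moments of $f$ are finite. Assumption 3.4 holds with $r_0=1/4$, because $h(j,0)>1/4$ for $j\ge1$. By the law of large numbers, the posterior odds of $j$ against $j+1$ tend to $0$ almost surely. Hence the posterior mean tends to infinity. This mean is a lower bound for $\|\Pi_l-\delta_0\|_k$, so (6) fails for large $l$, whatever $R$ is.

Theorems 1–3 themselves need no smallness condition.

## 5. Relation to the supermartingale proof

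The factorization also yields the key estimate of the supermartingale method in one line. Let $S$ be a measurable subset of the Hellinger ball of radius $\Delta/2$ about $\eta$, where $\Delta=h(\theta_0,\eta)$. By (4), $\mathbb EH_\theta\le1$ for $\theta\in S$. Then (3) and the Cauchy–Schwarz inequality give

$$
\mathbb E\Big(\int_S L_\theta\,d\Pi\Big)^{1/2}\le\Big(\mathbb EG_\eta\int_S\mathbb EH_\theta\,d\Pi\Big)^{1/2}\le\Pi(S)^{1/2}e^{-N\Delta^2/4}.
$$

This is the estimate obtained from predictive densities in the proof of [10, Proposition 1]. The radius and exponent are the same, once the normalizations of $h$ are matched. Thus (1) supplies the central lemma of both the testing proof and the supermartingale proof.
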